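\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Blade and Wire Resonances in a LIGO-like Suspension:\\
Limits of Reinforcement and a Condition for Removing Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two resonances of the Advanced LIGO quadruple suspension, at 166 Hz and 431 Hz, have been attributed by finite-element modeling to the base plate of the upper intermediate mass, and reinforcement of that plate has been proposed as a remedy. We show analytically that two separate mechanisms produce lines near these frequencies, and that stiffening the plate removes neither. Sideways bending of the blade springs gives a line whose frequency has an explicit ceiling and whose strength has an explicit floor. The wires below the blades give a line at $432\pm10$ Hz, with no fitted parameter, which stays within a few percent of that frequency for every plate. We then find necessary and sufficient conditions on the geometry of a stage for all bending and twisting modes of its blades to vanish from the longitudinal motion. In a flat stage, the flexural modes of the plate vanish as well. For blades of the present size on a rigid body, the first remaining blade line lies above 2.4 kHz.
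\end{abstract}

\maketitle

\section{Introduction}

The Advanced LIGO (aLIGO) detectors sense gravitational waves through the motion of mirrors that hang from four-stage pendulums \cite{aligo,quad}. The stages are the top mass, the upper intermediate mass (UIM), the penultimate mass (PUM), and the test mass (TM). The UIM carries two steel blade springs on a base plate. Four steel wires run from the blade tips to the PUM, which holds the TM on silica fibers. Internal resonances of these parts produce narrow features, or lines, in the response of the TM. Lines in the strain data hinder searches for persistent signals \cite{covas,goetz}, and lines in the actuator response complicate calibration \cite{cal}.

Sauter, Bhagwat, Conklin, and Tanner \cite{sauter} studied two such lines with finite-element analysis (FEA). They proposed that both arise from deformation of the UIM base plate beneath the blade supports, and that reinforcing the plate might weaken the motion and raise its frequency. Their study leaves open how much reinforcement can achieve, and what design would remove the lines. We answer both questions within explicit mechanical models, using bounds that need no data about the plate.

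Section \ref{sec:lines} reviews what is known about the lines. Section \ref{sec:model} gives the model, Section \ref{sec:sums} reduces its modes to longitudinal amplitudes, and Section \ref{sec:tf} defines the strength of a line. Sections \ref{sec:166} and \ref{sec:431} treat the two lines, and Section \ref{sec:free} characterizes the stages that are free of blade lines.

\section{Known and Unexplained Lines}
\label{sec:lines}

The first line appears in the measured longitudinal transfer function from the UIM to the TM, at 166.375 Hz with $Q=40.6$. The FEA of Ref.~\cite{sauter} gave a peak at 165.75 Hz after the damping was adjusted and the Young's modulus of the plate was lowered by 11\%. The second line, at 431.34 Hz, appears in the vertical-to-longitudinal response of the 2020 state-space model of the suspension, but not in the 2012 model. The authors offered their identification of this line as tentative.

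Several of our ingredients are familiar. Calibration models include non-rigid-body corrections associated with the UIM blades \cite{cal}, and dampers have been developed for an internal mode of those blades \cite{damper}. The static sideways compliance of blades is known from prototype work \cite{greenhalgh}. Violin modes are well studied and have been added to the state-space model \cite{violin}, so the wire frequency computed below may be known to those who maintain it. Aligning flexure points with the center of mass is an established way to decouple rigid-body motions \cite{isi}, and the A$^\sharp$ design uses four independent blades to avoid the flexure offsets of aLIGO \cite{asharp}. To our knowledge, the plate-independent bounds, the floor on the line strength, and the characterization in Theorem \ref{th:free} are new.

We report no simulation or measurement. The theorems are exact for the models stated. Assigning an observed line to a mechanism is an inference, and we indicate the evidence for each assignment.

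\section{Mechanical Model}
\label{sec:model}

We consider small oscillations about the loaded equilibrium. Let $\mathbf e$ be the unit vector along the beam. The UIM has total mass $M$ and consists of two blades, two wire clamps, and the \emph{body}, by which we mean the base plate and everything else attached to it. Unless stated otherwise, the body and the stages above it are an arbitrary stable elastic structure. The remaining parts are modeled as follows.

The blades are flat and horizontal under load, and are exchanged by a half-turn about the vertical. Each has length $L$, thickness $t$, density $\rho$, and width $w(x)\ge w_{\min}>0$ at distance $x$ from its root. Its rigidity against sideways (horizontal) bending is $B=Etw^3/12$. Its axis makes an angle $\alpha$ with the beam. In aLIGO the blades run mainly across the beam, so $\sin\alpha$ is close to one.

Each clamp is a point mass $m_c$ at the blade tip, and is the pivot of two wires. The four wires are identical vertical strings with tension $T$, linear density $\mu$, and total mass $m_w=4\mu\ell$. Here $\ell$ is the distance between flexure points, which accounts for the bending stiffness of a wire to first order \cite{gs}:
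\begin{equation}
\ell=L_w-2\Delta,\qquad \Delta=\sqrt{E_wI/T},
\label{eq:ell}
\end{equation}
where $L_w$ is the clamped length and $I$ is the area moment. In the longitudinal direction the PUM and TM are point masses $m_P$ and $m_T$, joined by the pendulum stiffness $k_f$ of the fibers.

Table \ref{tab:par} lists nominal parameters, which we have not checked against as-built drawings. We do not know $m_c$ or the precise value of $\alpha$, and keep both as variables.

\begin{table}[htb]
\caption{Nominal parameters. Masses and wire length follow Ref.~\cite{sauter}. The others are design values \cite{design}.}
\label{tab:par}
\begin{ruledtabular}
\begin{tabular}{ll}
$M$, $m_P$, $m_T$ & 20, 40, 40 kg\\
Wire length, radius & 0.34 m, 0.31 mm\\
Blade length, root width, thickness & 370, 49, 4.2 mm\\
Vertical stiffness $k_v$ of one blade & 2600 N/m\\
$E$ (blade), $E_w$ (wire) & 187, 212 GPa\\
Density of both steels & 7800 kg/m$^3$
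\end{tabular}
\end{ruledtabular}
\end{table}

\section{Longitudinal Aggregation of Modes}
\label{sec:sums}

For displacement fields we use the inner product $\langle\mathbf u,\mathbf u'\rangle=\int\mathbf u\cdot\mathbf u'\,dm$. Let $K(\mathbf u)\ge0$ be twice the potential energy, including gravity and prestress. The orthonormal modes $\bm\phi_n$ have eigenvalues $\lambda_n=(2\pi f_n)^2$, and every admissible displacement satisfies
\begin{equation}
\|\mathbf u\|^2=\sum_n\langle\mathbf u,\bm\phi_n\rangle^2,\quad
K(\mathbf u)=\sum_n\lambda_n\langle\mathbf u,\bm\phi_n\rangle^2 .
\label{eq:sums}
\end{equation}
If $\mathbf u$ leaves the body at rest, the left sides do not depend on the body. These sums are therefore unchanged by any reinforcement.

Let $p(\mathbf u)$ be the mean longitudinal displacement of the pivots, and $q(\mathbf u)$ that of the PUM. We write $p_n$ and $q_n$ for their values on mode $n$. If $\bm\chi$ is the field that moves each clamp by $\mathbf e/(2m_c)$ and nothing else, then
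\begin{equation}
p(\mathbf u)=\langle\bm\chi,\mathbf u\rangle,\qquad \|\bm\chi\|^2=\frac1{2m_c}.
\label{eq:chi}
\end{equation}

Consider motion at squared angular frequency $\lambda$ above the pendulum band, with no force applied below the pivots. The TM moves by $hq$, where $h=k_f/(k_f-m_T\lambda)\neq0$. The wires thus drive an effective mass $m=m_P+hm_T$, which is very nearly $m_P$. Let $y(z)$ be the mean longitudinal displacement of the wires at height $z$ above the PUM. It satisfies $-Ty''=\lambda\mu y$, with $y(0)=q$ and $4Ty'(0)=-m\lambda q$. Hence
\begin{equation}
y(z)=q\left[\cos\frac{\theta z}{\ell}-\frac{m}{m_w}\theta\sin\frac{\theta z}{\ell}\right],\quad
\theta=\ell\sqrt{\frac{\mu\lambda}{T}} .
\label{eq:y}
\end{equation}
Since $p=y(\ell)$, a mode that moves the pivots or the mean wire profile also moves the TM, by a factor that does not depend on the UIM. By equipartition, the thermal variance of the TM in that mode is proportional to $h^2q_n^2/\lambda_n$.

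\section{Transfer Function and Line Strength}
\label{sec:tf}

Well above the pendulum band, and away from the wire resonances, the UIM responds horizontally as a free structure. Apply a longitudinal force $F$ to the body at a point whose longitudinal amplitude in mode $n$ is $a_n$. Separating the translation from the other modes gives
\begin{equation}
\frac pF=-\frac1{M\lambda}\left[1+\sum_n\frac{\sigma_n\lambda}{\lambda_n-\lambda}\right],\quad
\sigma_n=-Mp_na_n .
\label{eq:tf}
\end{equation}
By Eq.~(\ref{eq:y}), the bracket is also the factor by which the UIM-to-TM transfer function departs from that of a point-mass UIM. We call $\sigma_n$ the \emph{strength} of the line. With damping, $\lambda_n$ becomes $\lambda_n(1+i/Q_n)$, and the resonant term has modulus $|\sigma_n|Q_n$ at $\lambda=\lambda_n$.

Symmetry limits what can be learned from driven motion. In a structure invariant under the half-turn, a longitudinal force excites only motions that change sign under it, and a vertical force excites only motions that do not. The two blade supports then move vertically in opposition in the first case and together in the second, at every drive frequency. These are the two patterns seen in Ref.~\cite{sauter}, so their phases alone do not locate a resonance.

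\section{Case Study: 166 Hz Line}
\label{sec:166}

A blade that lies across the beam transmits longitudinal motion by bending sideways. Its tip compliance $c$ and its normalized static shape $v$ are
\begin{align}
c&=\int_0^L\frac{(L-x)^2}{B(x)}\,dx,\\
v(x)&=\frac1c\int_0^x\frac{(x-x')(L-x')}{B(x')}\,dx',
\end{align}
so that $v(L)=1$ and $\int Bv''^2dx=1/c$. In this section $dm$ denotes the mass distribution of one blade with its clamp.

\subsection{Arbitrary base plate}

Define
\begin{equation}
m_*=\int v^2dm+\frac{m_w}6,\quad
(2\pi f_*)^2=\frac{1/c+2T/\ell}{m_*}.
\end{equation}

\begin{theorem}
\label{th:any}
Let $f_0>f_*$, and define angles in $[0,\pi/2]$ by $\cos\gamma=\sin\alpha\sqrt{m_c/m_*}$ and $\sin\beta=f_*/f_0$. If $\gamma+\beta\le\pi/2$, then for every body
\begin{equation}
\sum_{f_n\le f_0}p_n^2\ \ge\ \frac{\cos^2(\gamma+\beta)}{2m_c}.
\label{eq:weight}
\end{equation}
\end{theorem}

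\begin{proof}
Let $\mathbf n$ be the horizontal unit normal to the blades with $\mathbf n\cdot\mathbf e=\sin\alpha$. Let $\bm\psi$ displace both blades by $v(x)\mathbf n$, keep the wires straight, and leave everything else at rest. Bending in the horizontal plane without twist changes neither the height nor the vertical curvature of a blade, so the blade prestress contributes nothing. Thus $K(\bm\psi)=2/c+4T/\ell$ and $\|\bm\psi\|^2=2m_*$.

Let $\Pi$ project onto the modes with $f_n\le f_0$. Equation (\ref{eq:sums}) gives
\[
\|\bm\psi-\Pi\bm\psi\|^2\le\frac{K(\bm\psi)}{(2\pi f_0)^2}=\|\bm\psi\|^2\sin^2\beta ,
\]
so the angle between $\bm\psi$ and $\Pi\bm\psi$ is at most $\beta$. Since $\langle\bm\chi,\bm\psi\rangle=\sin\alpha$, the angle between $\bm\chi$ and $\bm\psi$ is $\gamma$. By the triangle inequality for angles,
\[
\|\Pi\bm\chi\|\ge\frac{\langle\bm\chi,\Pi\bm\psi\rangle}{\|\Pi\bm\psi\|}\ge\|\bm\chi\|\cos(\gamma+\beta).
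\]
The left side of Eq.~(\ref{eq:weight}) is $\|\Pi\bm\chi\|^2$.
\end{proof}

This result allows the blades to twist, and allows the plate to have any mass, stiffness, and resonances. For scale, translation of a rigid UIM contributes only $1/M$ to the sum.

\subsection{Reinforcement of the supports}

To follow a single line, we use a planar model of the free UIM. The blades are inextensible and bend only sideways. The body is rigid, except for a sideways spring of compliance $c_s\ge0$ and a rotational spring of compliance $c_r\ge0$ at each root. These springs represent local yielding of the plate, and reinforcement reduces $c_s$ and $c_r$. Define $G(x)=\int_0^x(x-x')^2dx'/B(x')$ and
\begin{align}
(2\pi f_+)^{-2}&=c\left[\int v^2dm-\frac2M\Big(\int v\,dm\Big)^2\right],\\
(2\pi f_-)^{-2}&=\int G\,dm .
\end{align}

\begin{theorem}
\label{th:floor}
In the planar model, for every width profile, clamp mass, and pair of root compliances, the lowest elastic mode that changes sign under the half-turn is simple and has strength
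\begin{equation}
\sigma_1\ge\sin^2\alpha .
\label{eq:floor}
\end{equation}
The ratio $\sigma_1/\sin^2\alpha$ does not depend on $\alpha$. The frequency $f_1$ does not decrease under reinforcement and never exceeds $f_+$. For rigid supports, $f_1\ge f_-$.
\end{theorem}

\begin{proof}
In these motions the body translates without yawing, and the blades have equal sideways displacements. Translation along the blades is rigid and decouples. The elastic modes are therefore directed along $\mathbf n$ and are independent of $\alpha$.

Take half of the stage, with mass $M/2$, and within this proof let $dm$ include the half body. Order its points with the body first and then the blade from root to tip. The displacement relative to the body is
\[
\eta=\int g_\tau\,\xi(\tau)\,d\nu(\tau),
\]
where $\tau$ labels the elastic elements and $\xi$ is the force or moment in each. On the blade, the three kinds of element have
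\[
(g_\tau,d\nu)=(1,c_s),\quad(x,c_r),\quad\Big((x-x')_+,\frac{dx'}{B}\Big).
\]
Every $g_\tau$ vanishes on the body and is nondecreasing in our order. Twice the elastic energy is $\int\xi^2d\nu$.

An elastic mode has no momentum, so its displacement is $\phi=\eta-\bar\eta$, where the bar is the mass average. Thus $1/\lambda_1$ is the maximum of
\begin{equation}
\frac{\int(\eta-\bar\eta)^2dm}{\int\xi^2d\nu}
=\frac{\iint\Gamma(\tau,\tau')\xi(\tau)\xi(\tau')\,d\nu\,d\nu'}{\int\xi^2d\nu},
\label{eq:ray}
\end{equation}
where
\begin{multline*}
\Gamma(\tau,\tau')=\frac1M\iint[g_\tau(x)-g_\tau(\tilde x)]\\
\times[g_{\tau'}(x)-g_{\tau'}(\tilde x)]\,dm(x)\,dm(\tilde x).
\end{multline*}
The integrand is nonnegative. It is positive when $x$ is near the tip and $\tilde x$ is the body, so $\Gamma>0$ almost everywhere. The kernel is bounded and $\nu$ is finite, so a maximizer exists.

We now use the classical argument for positive kernels \cite{gk}. If a maximizer $\xi$ changed sign, $|\xi|$ would give a larger quotient. We may therefore take $\xi\ge0$, and the eigenvalue equation then gives $\xi>0$. Two positive functions cannot be orthogonal, so the mode is simple.

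It follows that $\phi$ is nondecreasing, from $\phi_b$ on the body to $\phi_t$ at the tip. Hence $\int(\phi_t-\phi)(\phi-\phi_b)\,dm\ge0$. With $\int\phi\,dm=0$, this is the Bhatia--Davis inequality \cite{bd},
\begin{equation}
\int\phi^2dm\le-\frac M2\phi_t\phi_b .
\label{eq:bd}
\end{equation}
The full mode has squared norm $2\int\phi^2dm$, and both $p_1$ and $a_1$ carry a factor $\sin\alpha$. Therefore
\[
\sigma_1=-\frac{M\phi_t\phi_b}{2\int\phi^2dm}\,\sin^2\alpha\ge\sin^2\alpha .
\]

Reducing $c_s$ or $c_r$ cannot lower the energy of any displacement, so it cannot lower $f_1$. The trial displacement $\eta=v$ in Eq.~(\ref{eq:ray}) gives $f_1\le f_+$. Finally, $\Gamma$ is positive semidefinite, so its largest eigenvalue is at most its trace, as in Dunkerley's bound. For rigid supports,
\[
\frac1{\lambda_1}\le\int\Gamma(\tau,\tau)\,d\nu\le\iint g_\tau^2\,dm\,d\nu=\int G\,dm .\qedhere
\]
\end{proof}

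At the measured $Q$, the resonant term in Eq.~(\ref{eq:tf}) is thus at least $40\sin^2\alpha$ times the rigid-body response, however stiff the supports are.

\subsection{Application to aLIGO}

We take a linear taper from the root width $w_0$ to a tip width $rw_0$. The value $r=1/4$ reproduces $k_v$ to better than 1\%. With $u=w/w_0$ and $L'=L/(1-r)$, direct integration gives $c=L'^3V(r)/B(0)$ and $v=V(u)/V(r)$, where
\begin{equation}
V(u)=-\ln u-(1-r)+\Big(1-\frac r2\Big)u-\frac r{2u}.
\end{equation}
Here $V(r)=0.35504$, and the mass of a blade element is $\rho tw_0L'u\,du$ with $\rho tw_0L'=0.7919$ kg. The elementary integrals over $r\le u\le1$ are $\int uV\,du=0.03285$, $\int uV^2du=0.005744$, and $\int(u-r)^3(u+3r)\,du/(12u^3)=0.01967$. They give
\begin{equation}
\begin{split}
1/c&=1.806\times10^5\ \mathrm{N/m},\\
\textstyle\int v\,dm&=m_c+0.0733\ \mathrm{kg},\\
\textstyle\int v^2dm&=m_c+0.0361\ \mathrm{kg},\\
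\textstyle\int G\,dm&=c\,(m_c+0.0439\ \mathrm{kg}).
\end{split}
\end{equation}
The wire stiffness $2T/\ell$ omitted in the planar model is below 1\% of $1/c$. The ceiling on the stiffness depends little on the assumed taper. The vertical and sideways compliances are averages of $w^{-1}$ and $w^{-3}$ with the same weight $(L-x)^2$, so Jensen's inequality gives $1/c\le16L^6k_v^3/(E^2t^8)=2.13\times10^5$ N/m for every profile.

\begin{table}[htb]
\caption{Bounds on the sideways blade line, rounded outward. The lower bound is for rigid supports. The upper bound holds for all supports.}
\label{tab:f}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$m_c$ (kg) & 0 & 0.05 & 0.10 & 0.13 & 0.15\\
\hline
$f_-$ (Hz) & 322 & 220 & 178 & 162 & 153\\
$f_+$ (Hz) & 359 & 233 & 186 & 169 & 159
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab:f} gives the resulting bounds. A perfectly rigid plate places the line at 166.375 Hz for a clamp mass between 0.121 and 0.134 kg, about that of a 2.5 cm steel cube. A lighter clamp gives the same frequency when the supports yield. The bending moment is largest at the root, which is consistent with the strain near the supports found in Ref.~\cite{sauter}.

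We therefore propose that the 166 Hz line is this blade mode, with the plate contributing part of the compliance. If so, reinforcement can raise it by at most 12\% when $m_c\ge0.10$ kg, and by at most about 40\% when $m_c\ge0.05$ kg. Theorem \ref{th:any} shows that leaving the planar model does not clear the band. For example, $m_c=0.10$ kg and $\alpha=80^\circ$ give $f_*=184$ Hz. The modes below 300 Hz then have $\sum p_n^2\ge0.56\ \mathrm{kg}^{-1}$ for every plate, over eleven times the rigid value $1/M$.

The assignment can be tested. Let $m_b$ be the mass of one blade and clamp. Zero momentum gives $-(M/2-m_b)\phi_b\le m_b\phi_t$. Equation (\ref{eq:bd}) then bounds the modal mass at the tip, $\int\phi^2dm/\phi_t^2$, by $m_b/(1-2m_b/M)$, which is below 0.54 kg for $m_c\le0.134$ kg. To first order, adding 10 g to each clamp must lower the line by at least 1.5 Hz.

\section{Case Study: 431 Hz Line}
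\label{sec:431}

Table \ref{tab:par} gives $T=196.2$ N, $\mu=2.355$ g/m, and $\Delta=2.80$ mm. Hence $\ell=0.3344$ m and $m_w=3.15$ g, and the fundamental violin frequency of the UIM--PUM wires is
\begin{equation}
f_w=\frac1{2\ell}\sqrt{\frac T\mu}=431.6\ \mathrm{Hz}.
\label{eq:fw}
\end{equation}
Rounding of the length and radius allows an error of about 10 Hz, so the closeness to 431.34 Hz is partly chance. However, nothing has been fitted, and no property of the plate enters.

Equation (\ref{eq:fw}) assumes fixed ends, whereas the wires hang from light, flexible blades. We now show that the line survives for every UIM. Let $\bm\psi_w$ displace each wire by $\sqrt{2/m_w}\sin(\pi z/\ell)\,\mathbf e$ and leave everything else at rest. Put $b_n=\langle\bm\psi_w,\bm\phi_n\rangle$, $\lambda_w=(2\pi f_w)^2$, and
\begin{align}
\epsilon^2&=\frac{2m_w}{\pi^2}\left(\frac1{2m_c}+\frac1{m_P}\right),\\
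J(\lambda)&=\pi\,\frac{1+\cos\theta-(m/m_w)\theta\sin\theta}{\pi^2-\theta^2},
\end{align}
where $J$ is continued through $\theta=\pi$ by its limit $-\pi m/(2m_w)$.

\begin{theorem}
\label{th:wire}
Let $\epsilon<\delta\le1/2$. For every body and every blade design:
\begin{enumerate}
\item The mean $\sum_n b_n^2\lambda_n$ equals $\lambda_w$.
\item Some mode that moves the TM satisfies $|\lambda_n/\lambda_w-1|\le\epsilon$.
\item If $J_\delta$ is the maximum of $|J|$ for $|\lambda/\lambda_w-1|\le\delta$, then the modes in that window satisfy
\begin{equation}
\sum q_n^2\ge\frac{1-\epsilon^2/\delta^2}{2m_wJ_\delta^2}.
\label{eq:area}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\|\bm\psi_w\|=1$ and $K(\bm\psi_w)=\lambda_w$. Equation (\ref{eq:sums}) gives $\sum b_n^2=1$ and the first statement.

Next we bound the residual, as in standard eigenvalue enclosures \cite{kato}. Multiply $-Ty''=\lambda_n\mu y$ by $\sin(\pi z/\ell)$ and integrate by parts twice, using $y(0)=q_n$ and $y(\ell)=p_n$. This gives
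\begin{equation}
(\lambda_w-\lambda_n)\,b_n=\lambda_w\frac{\sqrt{2m_w}}{\pi}\,(p_n+q_n).
\end{equation}
The functional $p+q$ is represented by $\bm\chi$ plus a displacement $\mathbf e/m_P$ of the PUM. These two fields have disjoint supports, so Bessel's inequality gives $\sum(p_n+q_n)^2\le1/(2m_c)+1/m_P$. Therefore
\begin{equation}
\sum_nb_n^2\,(\lambda_n/\lambda_w-1)^2\le\epsilon^2 .
\label{eq:var}
\end{equation}
Since the weights $b_n^2$ sum to one, some mode with $b_n\ne0$ lies within $\epsilon$. By Chebyshev's inequality, the modes within $\delta$ carry weight at least $1-\epsilon^2/\delta^2$.

Integrating Eq.~(\ref{eq:y}) against $\bm\psi_w$ gives
\[
b_n=\sqrt{2m_w}\,J(\lambda_n)\,q_n .
\]
Thus $b_n\neq0$ implies $q_n\ne0$, and the TM moves. Also $q_n^2\ge b_n^2/(2m_wJ_\delta^2)$ throughout the window, which proves Eq.~(\ref{eq:area}).
\end{proof}

For $m_c\ge0.10$ kg the second statement confines a line to within 3\% of $f_w$. For $m_c\ge0.05$ kg the figure is about 4\%. Equation (\ref{eq:area}) puts a floor under its thermal motion. No change to the plate can remove this line, and moving it further requires a change to the wires, their load, or the clamps.

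We therefore assign the 431 Hz line to the wires, and expect a harmonic near $2f_w\approx863$ Hz. We do not predict its height in the vertical-to-longitudinal response. That response vanishes under exact half-turn symmetry, so its size depends on asymmetries that our model omits.

\section{Case Study: A Stage Without Blade Lines}
\label{sec:free}

The factor $\sin^2\alpha$ in Theorem \ref{th:floor} suggests turning the blades. This alone does not suffice, because vertical bending and twisting can also move a pivot along the beam. We now find the complete conditions.

Consider a rigid body carrying $N$ blades of equal mass that share the load equally. Each blade is an inextensible, unshearable rod that may bend in both directions and twist. Its loaded centerline $\mathbf r_j(x)$ is an arbitrary smooth curve through the centroids of its sections. Its clamp is now an extended rigid body with mass $m_c$ and center of mass $\mathbf C_j$. The mean flexure point of its wires is $\mathbf P_j$.

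As before, $p$ is the mean longitudinal displacement of the pivots. Let $X(\mathbf u)=M^{-1}\int\mathbf e\cdot\mathbf u\,dm$ be the longitudinal displacement of the center of mass $\mathbf R_0$ of the stage. We call the stage \emph{line-free} if, when it is horizontally free, translation along $\mathbf e$ is the only mode with $p_n\neq0$. All other modes are orthogonal to that translation, so they span the displacements with $X=0$. A stage is therefore line-free exactly when
\begin{equation}
p(\mathbf u)=X(\mathbf u)\quad\text{for every admissible }\mathbf u .
\label{eq:px}
\end{equation}
A subscript $\perp$ will denote the component perpendicular to $\mathbf e$.

\begin{theorem}
\label{th:free}
The stage is line-free if and only if all three of the following hold.
\begin{enumerate}
\item The mean pivot $\bar{\mathbf P}$ satisfies $(\bar{\mathbf P}-\mathbf R_0)_\perp=0$.
\item Every loaded blade is straight and parallel to the beam.
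\item Every clamp is balanced, in the sense that
\begin{equation}
\big[\mathbf P_j-\mathbf r_j(L)\big]_\perp=\frac{Nm_c}{M}\big[\mathbf C_j-\mathbf r_j(L)\big]_\perp .
\label{eq:bal}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
An admissible displacement is the sum of a rigid motion and a deformation of each blade, and these can be chosen independently. A translation contributes equally to $p$ and $X$. A rotation $\bm\Omega$ about $\mathbf R_0$ contributes $\bm\Omega\cdot[(\bar{\mathbf P}-\mathbf R_0)\times\mathbf e]$ to $p-X$. This vanishes for all $\bm\Omega$ exactly when the first condition holds.

A deformation of blade $j$ is specified by an arbitrary change $\bm\kappa_j(x)$ in its curvature and twist. The element $dx$ rotates all material beyond it by $\bm\kappa_j\,dx$ about $\mathbf r_j(x)$. A material point $\mathbf R$ beyond that element moves along the beam by $\bm\kappa_j\cdot[(\mathbf R-\mathbf r_j)\times\mathbf e]\,dx$. The contribution to $p-X$ is thus
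\[
\int_0^L\bm\kappa_j(x)\cdot[\mathbf d_j(x)\times\mathbf e]\,dx,
\]
where
\begin{equation}
\mathbf d_j(x)=\frac{\mathbf P_j-\mathbf r_j(x)}N-\frac1M\int_{>x}[\mathbf R-\mathbf r_j(x)]\,dm
\end{equation}
and the last integral covers the blade beyond $x$ and its clamp. The contribution vanishes for all $\bm\kappa_j$ exactly when $(\mathbf d_j)_\perp\equiv0$.

Let $m_>(x)$ be the mass beyond $x$. The centroid of each section lies on the centerline, so
\[
\mathbf d_j'(x)=-\left[\frac1N-\frac{m_>(x)}M\right]\mathbf r_j'(x).
\]
The bracket is positive because the body has positive mass. Hence $(\mathbf d_j)_\perp\equiv0$ exactly when $(\mathbf r_j')_\perp\equiv0$ and $\mathbf d_j(L)_\perp=0$. These are the second and third conditions.
\end{proof}

The fact that a rotation gives no motion along a line that meets its axis is classical \cite{ball}. The theorem adds the recoil of the stage, and shows that no other blade shape or orientation works. Equation (\ref{eq:bal}) also shows that the clamp need not be symmetric, since a small pivot offset exactly cancels an offset of its mass.

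The same approach removes the plate modes considered in Ref.~\cite{sauter}.

\begin{corollary}
\label{cor:flat}
Let the body be a thin plate that is flat and horizontal under load, with an inextensible midplane and mass symmetric about that plane. Let it carry rigid attachments whose centers of mass lie in the midplane. Suppose that the blade axes lie in the midplane and are parallel to the beam, that $\mathbf P_j$ and $\mathbf C_j$ lie on these axes, and that $(\bar{\mathbf P}-\mathbf R_0)_\perp=0$. Then the stage is line-free for every distribution of flexural rigidity in the plate.
\end{corollary}

\begin{proof}
Theorem \ref{th:free} covers rigid motions and blade deformations. The remaining displacements are flexures of the plate, in which the attachments and blades are carried along rigidly. In a flexure, the horizontal displacement of a point is minus its height above the midplane times the slope of the plate at the point that carries it. The pivots have zero height, so $p=0$. Each column of the plate, each attachment, and each blade with its clamp has zero mass-weighted height, so $X=0$.
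\end{proof}

The cancellation persists in the suspended chain. Suppose that the wires above the stage are identical, vertical, and attached in the midplane, with their mean point also on the line through $\mathbf R_0$ along the beam. The same proof shows that this point moves by $X$. Newton's law for $X$ involves only the total applied force and the mean slopes of the upper and lower wires. Those mean profiles obey string equations with boundary value $X$. The longitudinal equations are therefore exactly those for a point mass $M$, wherever the actuator is placed. Internal forces, including thermal ones, sum to zero and drop out.

The design tolerates small errors in orientation. By Theorem \ref{th:floor}, a misalignment of $1^\circ$ leaves the sideways line with a strength $3\times10^{-4}$ times that for perpendicular blades.

Real blades also stretch, which produces axial lines. For a rigid body, the trace argument of Theorem \ref{th:floor} applies with $g_\tau$ a unit step at $x'$ and $d\nu=dx'/(Etw)$. It gives
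\begin{equation}
\begin{split}
\frac1\lambda&\le\int_0^L\frac{m_>(x)}{Etw(x)}\,dx\\
&=1.282\times10^{-8}\left(1.386\,\frac{m_c}{\mathrm{kg}}+0.151\right)\mathrm{s}^2
\end{split}
\end{equation}
for the taper used above. For $m_c\le0.134$ kg these lines lie above 2.4 kHz, more than fourteen times the present frequency.

Wire lines and in-plane modes of the plate remain. Blade modes can also reach the readout through vertical motion, or through pitch with an off-center beam, and we have not treated those paths. The first condition of Theorem \ref{th:free} conflicts with the flexure offsets that stabilize the two-blade aLIGO stages, so it is better suited to a four-blade layout such as that of A$^\sharp$ \cite{asharp}.

\section{Conclusions}

The two lines examined in Ref.~\cite{sauter} can be explained without a common source in the base plate. The 431 Hz line matches the violin frequency of the UIM--PUM wires with no adjusted parameter. The 166 Hz line is consistent with sideways bending of the blades, although this assignment remains conditional on the clamp mass and should be tested by loading the clamps.

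The limits on reinforcement do not depend on these assignments. For every plate, a wire line stays near $f_w$ and the modes below a fixed frequency retain the weight in Eq.~(\ref{eq:weight}). In the planar model, the blade line stays below $f_+$ with strength at least $\sin^2\alpha$. A change of geometry does better. Straight blades along the beam, with balanced clamps and centered pivots, are necessary and sufficient for a line-free stage with a rigid body, and a flat stage also removes the flexural lines of the plate. These conditions involve only positions and masses, so they can be imposed on a future suspension before any finite-element model is built.

\end{document}
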